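# A short proof of the noise threshold for dynamical hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund and Gentz described the distribution of the hysteresis area of a slowly forced double-well Langevin equation in three parameter regimes. We give a short, self-contained proof of their three theorems. Capping the slope of the drift makes the area a Lipschitz functional of the Brownian path, and a single estimate then yields its tails, mean and variance. Transitions between the wells are handled by Itô's formula for a bounded function. Two of the original inequalities are false as printed. We prove corrected versions and give counterexamples. All the others are recovered, several in sharper form.

*Date.* December 2026. *MSC.* 37H20 (primary), 60H10, 60H07, 34C55, 34E15.

## 1 Introduction

The energy that a periodically driven bistable system dissipates in one cycle depends on how fast it is driven. Scaling laws for this dependence were proposed by Rao, Krishnamurthy and Pandit [13]. For an overdamped particle in a double-well potential without noise, they are well understood [6, 10, 14]. At frequency $\varepsilon$, the hysteresis area has order $\varepsilon$ if the forcing never destroys a well. If it does, the area exceeds its static value $\mathcal A_0$ by an amount of order $\varepsilon^{2/3}$.

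Berglund and Gentz [3] determined the effect of additive noise of intensity $\sigma$. They found three regimes.

- In Case I (small amplitude), paths remain in one well.
- In Case II (large amplitude), paths switch wells at about the same time as the deterministic solution.
- In Case III (large noise), paths switch early, and the area is smaller than $\mathcal A_0$ by an amount of order $\sigma^{4/3}$.

The only proof we know is the original one. It rests on the sample-path theory of [4], later developed in the book [5], from which it imports theorems on concentration in strips and on noise-induced transitions. It then splits the area into a Gaussian part and a nonlinear remainder, and estimates the tails and moments of the remainder.

We need neither this theory nor this splitting. We cap the slope of the drift slightly above its value on the deterministic solution. The capped equation agrees with the true one in a strip. In the upper well, its solution lies above the true one even outside the strip. Its area has a deterministically bounded derivative with respect to the noise, so the Clark–Ocone formula gives Gaussian tails and two-sided variance bounds at once. The resulting Proposition 4.1 is used in every regime, including the passage through the jump. The only other probabilistic input is the delay of the transition, which takes one short computation in each of Cases II and III.

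Several ingredients are borrowed. The weight $\zeta$, the comparison with a Riccati equation, and the use of concavity for one-sided bounds come from [3, 4]. Martingale representation is a classical route to Gaussian concentration [8]; see [9, 12] for diffusions. The function $g$ in Lemma 5.3 is the classical mean explosion time of a Riccati diffusion; see [1, Section 3]. Related problems are studied in [7] (mean-field Glauber dynamics) and [2] (noise on the slow variable).

Section 2 states the results and Section 3 treats the deterministic equation. Section 4 contains the main estimate and Case I. Sections 5 and 6 deal with Cases III and II.

## 2 Results

On the time interval $[-\frac12,\frac12]$, consider

$$dx_t=\frac1\varepsilon F(x_t,\lambda(t))\,dt+\frac{\sigma}{\sqrt\varepsilon}\,dW_t,\qquad F(x,\lambda)=x-x^3+\lambda,\qquad \lambda(t)=-A\cos 2\pi t,\tag{2.1}$$

with a fixed initial value $x_{-1/2}=x_{\rm in}>0$. Put $q=-\lambda'$ and

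$$\mathcal A=\mathcal A(\varepsilon,\sigma)=\int_{-1/2}^{1/2}x_t\,q(t)\,dt,\qquad Y=\mathcal A(\varepsilon,\sigma)-\mathcal A(\varepsilon,0).\tag{2.2}$$

Let $x_c=1/\sqrt3$ and $\lambda_c=2/(3\sqrt3)$. The stable zeros of $F$ are $X_+(\lambda)\ge x_c$, defined for $\lambda\ge-\lambda_c$, and $X_-(\lambda)=-X_+(-\lambda)$. The static area is $\mathcal A_0=2\int_{-\lambda_c}^{\lambda_c}X_+\,d\lambda=\frac32$. We write

$$a_0=A-\lambda_c,\qquad m=|a_0|\vee\varepsilon,\qquad \delta=(\varepsilon\sqrt{a_0})^{1/3}\quad(\text{for }a_0>0).$$

Let $\tau^0$ be the first zero of $x_t$. As in [3, Section 6], we observe the switching field during the first half-period, and set $\lambda^0=\lambda(\tau^0\wedge0)$.

The amplitude $A$ ranges over a fixed compact subset of $(0,\infty)$, and $\varepsilon$ is sufficiently small. Positive constants $c,C,\kappa$ depend only on this set and on $x_{\rm in}$, and may change from line to line. The constant $\gamma_0\le1$ is small and $\gamma_1\ge1$ is large. We write $z^+=z\vee0$, $z^-=(-z)^+$, and $\|\cdot\|_k$ for the $L^k(\mathbb P)$ norm.

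**Theorem 2.1 (Case I – Small amplitude regime).** *Let $a_0\le\gamma_0\varepsilon$, $\sigma\le m^{3/4}$ and $\ell=|\log m|$. The probability of reaching the potential barrier during the period is at most $\frac C\varepsilon e^{-\kappa m^{3/2}/\sigma^2}$. For all $H\ge0$,*

$$\mathbb P\{|Y|\ge H\}\le\frac C\varepsilon\exp\Big\{-\frac\kappa{\sigma^2}\Big(\frac{H^2}\varepsilon\wedge\frac H\ell\wedge m^{3/2}\Big)\Big\}.\tag{2.3}$$

*If $\sigma|\log\varepsilon|\le m^{3/4}$, then*

$$|\mathbb EY|\le C\sigma^2\ell,\qquad \operatorname{Var}Y\asymp\sigma^2\varepsilon.\tag{2.4}$$

*In this regime and in the two below,*

$$\mathbb P\{|Y|\ge H\}\le\frac C\varepsilon e^{-\kappa H^4/\sigma^2}\qquad\text{for }H\ge C.\tag{2.5}$$

**Theorem 2.2 (Case II – Large amplitude regime).** *Let $a_0\ge\gamma_1\varepsilon$ and $\sigma\le\delta^{3/2}$. Then*

$$\mathbb P\{|\lambda^0|<\lambda_c-L\}\le\frac C\varepsilon e^{-\kappa((L^+)^{3/2}\vee\delta^3)/\sigma^2}\qquad\text{for }-c\delta^2\le L\le\lambda_c,\tag{2.6}$$

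$$\mathbb P\{|\lambda^0|>\lambda_c+L\}\le3\cdot 1_{\{L\le a_0\}}\,e^{-\kappa\delta L/\sigma^2}\qquad\text{for }L\ge C\delta^2.\tag{2.7}$$

**Case IIa.** *If $\sigma\le\delta^{5/2}$, then*

$$\mathbb P\{|Y|\ge H\}\le\frac C\varepsilon e^{-\kappa H^2/(\sigma^2\delta)}\qquad\text{for }0\le H\le\delta^3.\tag{2.8}$$

*If $\sigma|\log\varepsilon|\le\delta^{5/2}$, then*

$$|\mathbb EY|\le C\sigma^2/\delta^2,\qquad\operatorname{Var}Y\asymp\sigma^2\delta.\tag{2.9}$$

**Case IIb.** *For every $\sigma\le\delta^{3/2}$ and $C\delta^2\le H\le1$,*

$$\mathbb P\{Y\le-H\}\le\frac C\varepsilon e^{-\kappa H^{3/2}/\sigma^2}+e^{-\kappa a_0^{5/2}/(\varepsilon\sigma^2)},\tag{2.10}$$

$$\mathbb P\{Y\ge H\}\le\frac C\varepsilon e^{-\kappa\delta H/\sigma^2}.\tag{2.11}$$

*If $\sigma^2|\log\varepsilon|\le c\delta^3$, then $\|Y\|_2\le C\delta^2$.*

**Theorem 2.3 (Case III – Large noise regime).** *Let $\sigma$ be sufficiently small. Assume that either $a_0\le\varepsilon$ and $\sigma>m^{3/4}$, or $a_0\ge\varepsilon$ and $\sigma>\delta^{3/2}$. Put $\hat{\mathcal A}=\mathcal A_0-\sigma^{4/3}$ and $\nu=(a_0\vee\sigma^{4/3})^{1/2}$. For $0\le H\le1$,*

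$$\mathbb P\{\mathcal A-\hat{\mathcal A}<-H\}\le\frac C\varepsilon e^{-\kappa H^{3/2}/\sigma^2}+\frac32e^{-\kappa\sigma^{2/3}\nu/\varepsilon},\tag{2.12}$$

$$\mathbb P\{\mathcal A-\hat{\mathcal A}>H\}\le\frac C\varepsilon e^{-\kappa H/\sigma^2}+\frac32\,1_{\{H\le C\nu^2\}}\,e^{-\kappa\sigma^{2/3}H/(\varepsilon\nu)}.\tag{2.13}$$

*The same bounds hold with $\mathcal A$ replaced by $-\lambda^0$ and $\hat{\mathcal A}$ by $\hat\lambda=\lambda_c-\sigma^{4/3}$. If $\sigma^{2/3}\nu/\varepsilon\ge|\log\sigma|^2$, then*

$$\mathbb E(\mathcal A-\hat{\mathcal A})\le C\Big(\sigma^2|\log\varepsilon|+\frac{\varepsilon\nu}{\sigma^{2/3}}\Big),\qquad\|\mathcal A-\hat{\mathcal A}\|_2\le C\sigma^{4/3}|\log\varepsilon|^{2/3}.\tag{2.14}$$

These results correspond to Theorems 2.3–2.5 of [3], as follows. All references to [3] are to the preprint of July 2001.

- The minimum in (2.3) equals $H^2/\varepsilon$ on the range of $H$ in Case Ia of [3], and $H/\ell$ on the additional range in Case Ib. In Case Ib one has $\sigma^2\varepsilon\le\sigma^4\ell^2$, so (2.4) implies the variance bound given there.
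- Case IIIa of [3] is the case $\nu=\sigma^{2/3}$. Case IIIb is the case $\nu=\sqrt{a_0}$, in which $\sigma^{2/3}\nu/\varepsilon\ge\sigma^2/\delta^3$. In both cases the hypotheses of [3] for the moment bounds imply ours.
- Several logarithmic factors have been removed, and the moment bound in Case IIb holds under a weaker hypothesis.

There are two exceptions, both in Case II. Section 6.4 shows that neither printed inequality is true.

1. The exponent in [3, (2.21)] is $\kappa L/(\sigma^2\delta^2|\log\delta|)$. It lacks a factor $\delta^3$, which is present in [3, Proposition 6.1]. With that factor restored, the inequality follows from (2.7).
2. In [3, (2.25)], the last term of (2.10) is absent. This term accounts for paths that miss the jump. It can be dropped whenever $H^{3/2}\le Ca_0^{5/2}/\varepsilon$. This covers the whole range of $H$ in [3] if $a_0\ge(\varepsilon|\log\varepsilon|)^{2/3}$.

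## 3 Deterministic case

Fix $R\ge2$ so large that $x_{\rm in}\in[1/R,R]$ and the deterministic flow preserves $[-R,R]$. For a solution $\bar x$ of $\varepsilon\dot{\bar x}=F(\bar x,\lambda)$, write

$$a(t)=F_x(\bar x_t)=1-3\bar x_t^2,\qquad J(s,t)=\exp\Big\{\frac1\varepsilon\int_s^ta\Big\}.$$

Let $\mu=\lambda+\lambda_c$. On $[-\frac12,0]$ we have $\dot\mu=-q\le0$, and $\mu$ decreases to $-a_0$. For $-a_0\le L\le\lambda_c$, let $t(L)\in[-\frac14,0]$ be the time at which $\mu=L$.

The identity $F(x_c+z,\lambda)=\mu-z^2(\sqrt3+z)$ gives

$$F\ge\mu-3z^2\quad\text{if }0\le z\le0.3,\qquad F\le\mu-z^2/7\quad\text{if }x_c+z\ge-1.\tag{3.1}$$

From $q^2=4\pi^2(A-\lambda)(a_0+\mu)$ we get

$$|q|\le C\sqrt{a_0+\mu},\qquad\text{and}\qquad|q|\ge c\sqrt{a_0+\mu}\quad\text{if }\lambda\le0.\tag{3.2}$$

The map $(t,x)\mapsto(t+\frac12,-x)$ exchanges the two half-periods. It preserves both the equation and the product $xq$.

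### 3.1 Before the jump

**Lemma 3.1.** *There are constants $b,\eta,\gamma_0>0$ and a time $t_*\le-\frac12+C\varepsilon$ with the following property. If $\bar x_{-1/2}\in[1/R,R]$, then $\bar x\ge1/R$ up to time $t_*$. Afterwards*

$$\bar x_t\ge x_c+r(t),\qquad a(t)\le-2r(t),$$

*where $r\le0.3$ is any of the following functions:*

(a) *$r=b\sqrt\mu$, for $t\le0$ and as long as $\mu>0$;*

(b) *$r=b\sqrt{(t-\sqrt\varepsilon)^2+m}$, for $t\le\frac12$, provided $a_0\le\gamma_0\varepsilon$;*

(c) *$r=b\sqrt{\mu+2\eta\delta^2}$, for $t\le t(-\eta\delta^2)$, provided $a_0\ge\varepsilon$.*

*Proof.* For $t\le-\frac14$ we have $F\ge x-x^3$. Hence $\bar x$ stays above $1/R$, and exceeds $0.9>x_c+0.3$ at some $t_*\le-\frac12+C\varepsilon$. The bound on $a$ follows from the bound on $\bar x$. By (3.1), $x_c+r$ is a subsolution as soon as

$$\varepsilon\dot r+3r^2\le\mu.\tag{3.3}$$

Take $b$ small and write $r=bw$. In case (a), (3.3) is clear.

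In case (b), we have $\mu\ge8At^2-a_0$, $w^2\le2t^2+3m$ and $|\dot w|\le1$. So it suffices that

$$b\varepsilon\dot w+9b^2m+a_0\le4At^2.$$

If $a_0\le-\varepsilon$, the left side is at most $(b+9b^2-1)m<0$. Otherwise $m=\varepsilon$, and with $\gamma_0=b^2$ the left side is at most $\varepsilon(b\dot w+10b^2)$. For $t\le\sqrt\varepsilon/2$ this is negative, since $\dot w\le-1/\sqrt5$. For $t\ge\sqrt\varepsilon/2$ it is at most $A\varepsilon\le4At^2$.

In case (c), we have $\mu-3r^2\ge w^2/2-2\eta\delta^2$ and $\dot r\le0$. So (3.3) holds where $w^2\ge4\eta\delta^2$. Elsewhere $q\ge c\sqrt{a_0}$, by (3.2) and $\delta^2\le a_0$. Thus, for $\eta$ small,

$$\varepsilon\dot r=-\frac{b\varepsilon q}{2w}\le-\frac{cb\delta^2}{\sqrt\eta}\le-2\eta\delta^2.\qquad\square$$

### 3.2 The jump

Let $a_0\ge\gamma_1\varepsilon$ and $\bar x_{-1/2}\in[1/R,R]$. Put $v=-\varepsilon\dot{\bar x}$ and $t_1=t(-\eta\delta^2)$.

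**Lemma 3.2.** *There is a time $t_2<0$ with $0<t_2-t_1\le C\varepsilon/\delta$, such that $v(t_2)=\eta\delta^2$ and $\bar x\le-1$ on $[t_2,0]$. On $I=[t_1,t_2]$,*

$$v\ge\eta\delta^2,\quad|\mu|\le C\delta^2,\quad q\asymp\sqrt{a_0},\quad\int_Iv\le C\varepsilon,\quad J(s,t)\asymp\frac{v(t)}{v(s)}.\tag{3.4}$$

*Proof.* On $[t_1,0]$ we have $0\le q\le C\sqrt{a_0}$. So during a time $C\varepsilon/\delta$ after $t_1$, the function $\mu$ stays above $-C\delta^2$. Since $a_0/\delta^2\ge\gamma_1^{2/3}$, this exceeds $-a_0/2$ for $\gamma_1$ large. These times are therefore negative, and $q\asymp\sqrt{a_0}$ there.

By (3.1), $v\ge\eta\delta^2+(\bar x-x_c)^2/7$ until $\bar x$ reaches $-1$. This takes a time at most

$$\varepsilon\int_{\mathbb R}\frac{dz}{\eta\delta^2+z^2/7}\le\frac{C\varepsilon}\delta.$$

From then on $\bar x\le-1$, because $F(-1,\lambda)=\lambda<0$. Differentiating the equation gives

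$$\varepsilon\dot v=av+\varepsilon q.$$

Now $a\le-2$ and $\varepsilon q\le C\delta^3$. Hence $v$ first returns to $\eta\delta^2$ within a further time $C\varepsilon|\log\delta|$, and this defines $t_2$.

Finally, $\int_Iv=\varepsilon(\bar x_{t_1}-\bar x_{t_2})$, and the equation for $v$ gives

$$J(s,t)=\frac{v(t)}{v(s)}\exp\Big\{-\int_s^t\frac qv\Big\},\qquad0\le\int_I\frac qv\le C\,\frac{\sqrt{a_0}}{\delta^2}\cdot\frac\varepsilon\delta=C.\qquad\square$$

## 4 The random motion near a deterministic solution

Besides Itô's formula, we use three standard facts.

- Solutions of (2.1) driven by the same Brownian motion preserve their order, since their difference solves a linear ODE.
- A continuous local martingale started at $0$, with bracket at most $v$, exceeds $h>0$ with probability at most $e^{-h^2/2v}$.
- (Clark–Ocone formula [11, Section 1.3].) Let $Z\in L^2$ be a continuously differentiable functional of the Brownian path. Suppose its derivative in the direction $\int_{t_0}^{\cdot} h$ is $\int D_sZ\,h(s)\,ds$, with $D_sZ$ bounded. Then $Z=\mathbb EZ+\int\mathbb E[D_sZ\mid\mathcal F_s]\,dW_s$.

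We first confine the paths. For $\sigma\le1$, the drift of $e^{x_t^4/4\sigma^2}$ is

$$\frac{e^{x^4/4\sigma^2}}{\varepsilon\sigma^2}\Big(-\frac{x^6}2+x^4+\lambda x^3+\frac32\sigma^2x^2\Big)\le\frac1\varepsilon e^{C/\sigma^2},$$

and the drift of $x_t^4$ is at most $(C-x_t^4)/\varepsilon$. Stop the first process when $|x_t|=u$, and take expectations of both. After enlarging $R$, we obtain

$$\mathbb P\Big\{\sup_t|x_t|\ge u\Big\}\le\frac C\varepsilon e^{-\kappa u^4/\sigma^2}\quad(u\ge R),\qquad\|\mathcal A\|_4\le C.\tag{4.1}$$

This proves (2.5), because $|\mathcal A|\le4A\sup_t|x_t|$.

### 4.1 Deviations from the deterministic solution and its area

Let $[t_0,T]\subset[-\frac12,\frac12]$, and let $x$ and $\bar x$ start at time $t_0$ from the same point of $[-R,R]$. Choose a piecewise continuous function $\theta:[t_0,T]\to(0,C]$. Define the *capped equation*

$$dy_t=\frac1\varepsilon f(y_t,t)\,dt+\frac\sigma{\sqrt\varepsilon}\,dW_t,\quad y_{t_0}=0,\qquad f(y,t)=\int_0^y\Big[F_x(\bar x_t+z)\wedge\big(a(t)+\theta(t)\big)\Big]dz.\tag{4.2}$$

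It has a global solution, since $f_y$ is locally bounded and bounded above. Fix $c_*\le1/(2R)$ such that $|F_x(\bar x_t+z)-a(t)|\le\theta(t)$ whenever $|z|\le c_*\theta(t)$. Put

$$Z=\int_{t_0}^Ty_t\,q(t)\,dt,\qquad G=\{|y_t|\le c_*\theta(t)\text{ for all }t\}.$$

With $K(s,t)=\exp\{\frac1\varepsilon\int_s^t(a+\theta)\}$, define

$$\zeta(t)=K(t_0,t)^2+\frac1\varepsilon\int_{t_0}^tK(s,t)^2\,ds,\qquad p(s)=\frac1\varepsilon\int_s^TK(s,t)|q(t)|\,dt.$$

Three deterministic numbers control the exit probability, the bias and the variance, respectively:

$$\Delta=\inf\frac{\theta^2}\zeta,\qquad B=\int_{t_0}^Tp\,\zeta,\qquad V=\varepsilon\int_{t_0}^Tp^2.$$

**Proposition 4.1.** *Assume $\sigma^2\le C\Delta$.*

(a) *On $G$, we have $x=\bar x+y$. If $\bar x\ge0$ on $[t_0,T]$, then $x\le\bar x+y$ almost surely.*

(b) *$\mathbb P(G^c)\le\frac C\varepsilon e^{-\kappa\Delta/\sigma^2}$ and $\|Z\|_4\le C$.*

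(c) *$|\mathbb EZ|\le C\sigma^2B$.*

(d) *Let $\tilde K(s,t)=\exp\{\frac1\varepsilon\int_s^tf_y(y_u,u)\,du\}$ and $U_s=\int_s^T\tilde K(s,t)q(t)\,dt$. Then*

$$\mathbb P\{|Z-\mathbb EZ|\ge H\}\le2e^{-H^2/(2\sigma^2V)},\qquad\frac{\sigma^2}\varepsilon\int_{t_0}^T(\mathbb EU_s)^2\,ds\le\operatorname{Var}Z\le\sigma^2V.$$

*Here $0<\tilde K\le K$, and $\tilde K(s,t)\ge J(s,t)\exp\{-\frac1\varepsilon\int_s^t\theta\}$ on $G$.*

*Proof.* (a) On $G$ the cap is inactive, so the first claim follows from uniqueness. If $\bar x_t\ge0$, the cap is also inactive for all $z\ge0$. Hence $f(y,t)\ge F(\bar x_t+y,\lambda)-F(\bar x_t,\lambda)$ for every real $y$. The difference $d=x-\bar x-y$ then satisfies

$$\varepsilon\dot d\le F(x,\lambda)-F(\bar x+y,\lambda)=k_td$$

with $k$ continuous. So $d\le0$.

(b) We have $yf(y,t)\le(a+\theta)y^2$ and $\varepsilon\dot\zeta=2(a+\theta)\zeta+1$. In particular $\zeta\ge c$. By Itô's formula, $u_t=y_t^2/(\sigma^2\zeta(t))$ has drift at most $(1-u)/(\varepsilon\zeta)$, and its bracket grows at rate $4u/(\varepsilon\zeta)$. Therefore $\Phi=e^{u/4}$ has drift at most

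$$\frac{(2-u)\Phi}{8\varepsilon\zeta}\le\frac{3-\Phi}{8\varepsilon\zeta},$$

because $(3-u)e^{u/4}\le3$ for $u\ge0$.

This has two consequences. First, the drift is at most $C/\varepsilon$, so stopping gives $\mathbb P\{\sup u\ge h\}\le\frac C\varepsilon e^{-h/4}$. Taking $h=c_*^2\Delta/\sigma^2$ bounds $\mathbb P(G^c)$. Second, $(\Phi_t-3)\exp\int_{t_0}^t(8\varepsilon\zeta)^{-1}$ is a local supermartingale bounded below, so $\mathbb E\Phi_t\le3$. Thus

$$\|y_t\|_4\le C\sigma\sqrt{\zeta(t)}\le C\theta(t)\le C.$$

(c) The remainder $\beta=f-ay$ satisfies $|\beta|\le C(y^2+|y|^3)$. By the last display, $\mathbb E|\beta(y_s,s)|\le C\sigma^2\zeta(s)$. Variation of constants gives

$$\mathbb Ey_t=\frac1\varepsilon\int_{t_0}^tJ(s,t)\,\mathbb E\beta(y_s,s)\,ds.$$

Multiply by $q(t)$, integrate, and use $J\le K$.

(d) The process $y-\sigma W/\sqrt\varepsilon$ solves an ODE that depends on the path $W$ in a $C^1$ manner. Its variational equation gives $D_sZ=\sigma U_s/\sqrt\varepsilon$. The bounds on $\tilde K$ follow from the definitions of $f$ and $c_*$, and they imply $|D_sZ|\le\sigma\sqrt\varepsilon\,p(s)$. By the Clark–Ocone formula, $Z-\mathbb EZ$ is the final value of a martingale with bracket at most $\sigma^2V$. This gives the two upper bounds. The lower bound follows from Itô's isometry and Jensen's inequality. $\square$

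**Corollary 4.2.** *Take $[t_0,T]=[-\frac12,\frac12]$ and $x_{t_0}=x_{\rm in}$, and assume $\sigma^2\le C\Delta$. Then*

$$\mathbb P\{|Y|\ge H\}\le\frac C\varepsilon\exp\Big\{-\frac\kappa{\sigma^2}\Big(\frac{H^2}V\wedge\frac HB\wedge\Delta\Big)\Big\}.$$

*If also $\Delta\ge c\varepsilon^{5/2}$ and $\sigma^2|\log\varepsilon|^2\le C\Delta$, then $\mathbb P(G)\ge\frac12$ and $\|Y-Z\|_2\le C\sigma^2\varepsilon^2$.*

*Proof.* On $G$ we have $Y=Z$. If $H\ge2|\mathbb EZ|$, the tail bound follows from (b) and (d). Otherwise $H/B\le C\sigma^2$ by (c), and the bound exceeds $1$.

Under the additional assumptions, $\xi=\Delta/\sigma^2\ge c|\log\varepsilon|^2$. Hence

$$\mathbb P(G^c)\le\frac C\varepsilon e^{-\kappa\xi}\le\varepsilon^{18}\xi^{-4}\le C\sigma^8\varepsilon^8.$$

By (4.1) and (b), $\|Y-Z\|_2\le\|Y-Z\|_4\,\mathbb P(G^c)^{1/4}\le C\sigma^2\varepsilon^2$. $\square$

**The stable case.** Let $r$ be positive and bounded, with $a\le-2r$ except during an initial time of order $\varepsilon$. Suppose that $\int_s^tr\ge c(t-s)r(t)$ for $s<t$. This condition holds for nonincreasing $r$, and also for $r\asymp|t|+\sqrt m$. The choice $\theta=r$ gives $K(s,t)\le C\exp\{-\frac1\varepsilon\int_s^tr\}$, and so

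$$\frac1\varepsilon\int_{t_0}^tK(s,t)\,ds\le\frac C{r(t)},\qquad\zeta\le\frac Cr,\qquad\Delta\ge c\inf r^3,\qquad p\le C\sup\frac{|q|}r.\tag{4.3}$$

If $r$ comes from Lemma 3.1, then on $G$ we have $x_t>0$ throughout, and $x_t>x_c$ for $t\ge t_*$.

### 4.2 The small amplitude regime

*Proof of Theorem 2.1.* Take $r\asymp|t|+\sqrt m$ from Lemma 3.1(b). Since $|q|\le Cr$, (4.3) gives $p\le C$ and

$$\Delta\ge cm^{3/2},\qquad V\le C\varepsilon,\qquad B\le C\int\frac{dt}r\le C\ell.$$

The barrier always lies in $(-\infty,x_c]$, and it lies in $(-\infty,0]$ for $t\le-\frac14$. So it is not reached on $G$. Proposition 4.1 and Corollary 4.2 now give all claims except the lower bound on the variance.

For that bound, let $s\in[-\frac38,-\frac14]$. We have $q\ge0$ on $[s,0]$ and $q\ge c$ on $[s,s+\varepsilon]$. On $G$ we also have $\tilde K(s,\cdot)\ge c$ on $[s,s+\varepsilon]$. Therefore

$$U_s\ge c\varepsilon1_G-K(s,0)\,\varepsilon p(0)\ge c\varepsilon1_G-Ce^{-c/\varepsilon}.$$

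Thus $\mathbb EU_s\ge c\varepsilon$, and $\operatorname{Var}Z\ge c\sigma^2\varepsilon$. Corollary 4.2 transfers this to $Y$. $\square$

## 5 The large noise regime

The first part of this section also applies to Case II. Put $\rho=\sigma^{2/3}$ in Case III and $\rho=\delta$ in Case II. In both cases $\rho$ is small, and

$$\varepsilon\le\rho^2,\qquad\sigma^2\le\rho^3,\qquad\varepsilon\sqrt{a_0^+}\le\rho^3,\qquad a_0\ge-\rho^2.\tag{5.1}$$

### 5.1 Deviations from the reference area

Write $X_\pm$ for $X_\pm(\lambda(t))$. For $\rho^2\le L\le\lambda_c$, a path that follows $X_+$ until time $t(L)$ and then follows $X_-$ has the half-period area

$$S(L)=\int_{-1/2}^{t(L)}X_+q\,dt+\int_{t(L)}^0X_-q\,dt=\int_{|\lambda|\le\lambda_c-L}X_+(\lambda)\,d\lambda.$$

Since $x_c\le X_+\le2x_c$ for $|\lambda|\le\lambda_c$,

$$L\le\tfrac12\mathcal A_0-S(L)\le3L.\tag{5.2}$$

**Lemma 5.1.** *There is a constant $C_1\ge1$ such that the following holds for all $H\ge C_1\rho^2$.*

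(a) *Let $x_{-1/2}\in[1/R,R]$, $\rho^2\le L\le\lambda_c$ and $Z_+=\int_{-1/2}^{t(L)}(x_t-X_+)q\,dt$. Then*

$$\mathbb P\{Z_+\ge H\}\le2e^{-\kappa H/\sigma^2},$$

$$\mathbb P\{Z_+\le-H\text{ or }\tau^0\le t(L)\}\le2e^{-\kappa H/\sigma^2}+\frac C\varepsilon e^{-\kappa L^{3/2}/\sigma^2}.$$

(b) *Let $s\in[-\frac14,0]$, $x_s=-1$ and $Z_-=\int_s^0(x_t-X_-)q\,dt$. Then*

$$\mathbb P\{|Z_-|\ge H\text{ or }x_0>-\tfrac12\}\le2e^{-\kappa H/\sigma^2}+\frac C\varepsilon e^{-\kappa/\sigma^2}.$$

*Proof.* (a) Apply (4.3) on $[-\frac12,t(L)]$ with $r=b\sqrt\mu$. Then $\Delta\ge cL^{3/2}$. By (3.2) and (5.1),

$$\varepsilon\sup p\le C\varepsilon\sup\frac qr\le C\varepsilon\Big(1+\frac{\sqrt{a_0^+}}\rho\Big)\le C\rho^2.$$

Exchange the order of integration, and use that $r$ decreases and $q\,dt=-d\mu$. This gives

$$\int p\le C\int\frac qr\,dt\le C,\qquad B\le C\int\frac q{r^2}\,dt\le C|\log\rho|.$$

Hence $V\le\varepsilon\sup p\cdot\int p\le C\rho^2$ and $\sigma^2B\le C\rho^2$.

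The lag $d=\bar x-X_+$ solves $\varepsilon\dot d=-kd-\varepsilon\dot X_+$, where $k=\bar x^2+\bar xX_++X_+^2-1\ge-1$. By (3.1), $X_+\ge x_c+r$, so $k\ge2r$ after time $t_*$. The computation that bounded $p$ in (4.3) therefore yields

$$\int|d|\,q\,dt\le C\varepsilon\sup\frac qr\cdot\Big(|d_{-1/2}|+\int|\dot X_+|\,dt\Big)\le C\rho^2.$$

By Proposition 4.1(a,c), we have $Z_+\le Z-\mathbb EZ+C\rho^2$ almost surely, and $Z_+\ge Z-\mathbb EZ-C\rho^2$ on $G$. Parts (b) and (d) of that proposition finish the proof, since $H^2/\rho^2\ge H$.

(b) Here $\bar x\le-1$ and $X_-\le-1$, so the same argument applies with $r=1$. It gives $\Delta\ge c$, $V\le C\varepsilon$, $B\le C$ and $\int|d|\,q\,dt\le C\varepsilon$. On $G$ we have $x_0\le-1+c_*\le-\frac12$. $\square$

Put $M=2C_1+1$ and $L_*=M\rho^2$. Define the transition time and its *delay* by

$$\tau=\inf\{t\ge t(L_*):x_t\le-1\},\qquad D=L_*-\mu(\tau\wedge0)=\int_{t(L_*)}^{\tau\wedge0}q\,dt.$$

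Let $\Pi(u)$ be the supremum of $\mathbb P\{D\ge u\}$ over all initial values. Note that $0\le D\le L_*+a_0$, and that the upper value is attained exactly when $\tau\ge0$.

**Proposition 5.2.** *In Cases II and III,*

$$\mathbb P\{\mathcal A\le\mathcal A_0-H\}\le\frac C\varepsilon e^{-\kappa H^{3/2}/\sigma^2}+\Pi(L_*+a_0)\qquad\text{for }10C_1\rho^2\le H\le1,$$

$$\mathbb P\{\mathcal A>\mathcal A_0-\rho^2+H\}\le\frac C\varepsilon e^{-\kappa H/\sigma^2}+2\Pi\Big(\frac H{8R}\Big)\qquad\text{for }0\le H\le1.$$

*Proof.* By (4.1), we may discard the event $\sup|x|>R$. Put $\mathcal A'=\int_{-1/2}^0xq\,dt$. By symmetry and the Markov property, the second half-period contributes a variable of the same kind, with initial value $-x_0$.

*Lower tail.* Let $L=H/10$, and let the initial value lie in $[1/R,R]$. If $\tau^0>t(L)$, then after time $t(L)$ the path lies above the solution started from $-1$ at that time. So $\mathcal A'\ge S(L)+Z_++Z_-$, where $Z_-$ refers to that solution. By (5.2) and Lemma 5.1, $\mathcal A'>\frac12\mathcal A_0-5L$ outside an event of probability $\frac C\varepsilon e^{-\kappa L^{3/2}/\sigma^2}$.

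The same bound holds for the second half-period, provided $x_0\le-\frac12$. If $\tau<0$, then after time $\tau$ the path lies below the solution started from $-1$ at time $\tau$. So Lemma 5.1(b) and the strong Markov property give

$$\mathbb P\{x_0>-\tfrac12\}\le\Pi(L_*+a_0)+\frac C\varepsilon e^{-\kappa/\sigma^2}.$$

*Upper tail.* Let the initial value be any number in $[-R,R]$. Before time $t(L_*)$, bound the path from above by the solution started from $R$. After time $\tau$, bound it by the solution started from $-1$. In between, use $x-X_-\le2R$. With $Z_\pm$ referring to these two solutions, and $Z_-=0$ if $\tau\ge0$, we get

$$\mathcal A'\le S(L_*)+Z_++2RD+Z_-.$$

Outside an event of probability $\frac C\varepsilon e^{-\kappa H/\sigma^2}+\Pi(H/8R)$, we have $Z_\pm\le C_1\rho^2+H/8$ and $2RD\le H/4$. By (5.2) and the choice of $M$, this gives $\mathcal A'\le\frac12\mathcal A_0-\rho^2+H/2$. Now add the two half-periods. $\square$

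### 5.2 The transition time

**Lemma 5.3.** *In Case III, $\Pi(u)\le2\cdot1_{\{u\le C\nu^2\}}\,e^{-\kappa\rho u/(\varepsilon\nu)}$.*

*Proof.* Put $Q(z)=z^3/21-Mz$ and

$$g(z)=2\int_{-\infty}^z\int_s^\infty e^{2Q(s)-2Q(w)}\,dw\,ds.$$

Then $g'>0$ and $\frac12g''+(M-z^2/7)g'=-1$. The function $g$ is bounded. Indeed, with $h=w-s$, the integral over $(w+s)/2$ is Gaussian, and

$$g(\infty)=2\int_0^\infty\sqrt{\frac{7\pi}{2h}}\;e^{2Mh-h^3/42}\,dh<\infty.$$

Let $z_t=(x_t-x_c)/\rho$. Between the times $t(L_*)$ and $\tau\wedge0$, (3.1) gives $F\le\rho^2(M-z_t^2/7)$. Since $\sigma^2=\rho^3$, the drift of $g(z_t)$ is at most $-\rho/\varepsilon$.

Hence, from any position at any time after $t(L_*)$, the expected time remaining until $\tau\wedge0$ is at most $\varepsilon g(\infty)/\rho$. By Markov's inequality, twice this time is reached with probability at most $\frac12$. Iterating with the Markov property,

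$$\mathbb P\{\tau\wedge0-t(L_*)\ge T\}\le2e^{-\kappa\rho T/\varepsilon}.$$

Finally, $D\le L_*+a_0\asymp\nu^2$, and (3.2) gives $D\le C\nu\,(\tau\wedge0-t(L_*))$. $\square$

*Proof of Theorem 2.3.* Insert Lemma 5.3 into Proposition 5.2, using $L_*+a_0\asymp\nu^2$. This gives (2.12) and (2.13). For $H\le10C_1\rho^2$, (2.12) is trivial, because $H^{3/2}/\sigma^2\le C$. The prefactor $\frac32$ comes from the inequality $1\wedge4e^{-\xi}\le\frac32e^{-\xi/4}$.

Consider next the switching field. Since $\tau^0\le\tau$, we have $-\lambda^0-\hat\lambda\le D$, so Lemma 5.3 bounds the upper tail. The event $-\lambda^0<\hat\lambda-H$ forces $\tau^0<t((\rho^2+H)\wedge\lambda_c)$, so Lemma 5.1(a) bounds the lower tail.

For the moments, put $N=\mathcal A-\hat{\mathcal A}$ and $\alpha=\sigma^2|\log\varepsilon|$. By (4.1), $\|N\|_4\le C$, so we may assume that $\alpha$ is small. Then the tail bounds at $H=1$ and the hypothesis $\rho\nu/\varepsilon\ge|\log\sigma|^2$ give $\mathbb P\{|N|>1\}\le C\sigma^8$. Hence $\mathbb E[N^2;|N|>1]\le C\sigma^4$. The second term of (2.12) is also at most $C\sigma^8$. Integrating the tail bounds, truncated at $1$, over $H\in[0,1]$ yields

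$$\|N^+\|_2\le C(\alpha+\varepsilon\nu/\rho),\qquad\|N^-\|_2\le C\alpha^{2/3}.$$

By (5.1), $\varepsilon\nu/\rho\le\rho^2\le\alpha^{2/3}$, and (2.14) follows. $\square$

## 6 The large amplitude case

In this section we prove Theorem 2.2, keeping the notation of Section 5 with $\rho=\delta$.

### 6.1 The transition time

**Lemma 6.1.** *For $C\delta^2\le L\le a_0$ and any initial value,*

$$\mathbb P\{\tau\ge t(-L)\}\le e^{-\kappa L^3/(\delta^3\sigma^2)}\le e^{-\kappa\delta L/\sigma^2}.$$

*Proof.* By (3.2), the interval $[t(-L/2),t(-L)]$ has length $T\ge cL/\sqrt{a_0}$. On this interval, and before time $\tau$, (3.1) gives $F\le-(L+z_t^2)/7$, where $z_t=x_t-x_c$.

Let $g(z)=\int_0^z(L+s^2)^{-1}ds$. Its oscillation is $\pi/\sqrt L$, and it satisfies $g'\le1/L$ and $|g''|\le L^{-3/2}$. Since $\sigma^2\le\delta^3$ and $L\ge C\delta^2$, the drift of $g(z_t)$ is at most $-1/(8\varepsilon)$. Moreover,

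$$T/\varepsilon\ge cL/\delta^3\ge16\pi/\sqrt L.$$

So if $\tau\ge t(-L)$, the martingale part of $g(z_t)$ must increase by at least $T/(16\varepsilon)$ over the interval. Its bracket is at most $\sigma^2T/(\varepsilon L^2)$. The probability is therefore at most $\exp\{-TL^2/(512\varepsilon\sigma^2)\}$. $\square$

For $\gamma_1$ large, the value $L=a_0$ is admissible. Consequently

$$\Pi(L_*+a_0)\le e^{-\kappa a_0^{5/2}/(\varepsilon\sigma^2)},\qquad\Pi(u)\le e^{-\kappa\delta u/\sigma^2}\quad\text{for }u\ge C\delta^2.\tag{6.1}$$

To prove (2.6), let $-\eta\delta^2\le L\le\lambda_c$. The event $|\lambda^0|<\lambda_c-L$ forces $\tau^0<t(L)$. Apply Proposition 4.1(b) on $[-\frac12,t(L)]$, with $r$ from Lemma 3.1(c). By (4.3), $\Delta\ge c(L+2\eta\delta^2)^{3/2}$, and (2.6) follows.

The event in (2.7) is empty if $L>a_0$. Otherwise it forces $\tau\ge t(-L)$ or $\tau^0<-\frac14$. Lemma 6.1 bounds the first possibility. The second has probability at most $\frac C\varepsilon e^{-\kappa/\sigma^2}\le e^{-\kappa/(2\sigma^2)}$, since $\sigma^2\le C\varepsilon$. This proves (2.7).

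### 6.2 The case IIa

Apply Lemma 3.2 to $\bar x_t$ and to $-\bar x_{t+1/2}$. We obtain two jump intervals, $I_1=[t_1,t_2]\subset(-\frac14,0)$ and $I_2\subset(\frac14,\frac12)$. Define

$$\Lambda=|v|/\delta^2\ \text{ on }I_1\cup I_2,\qquad\Lambda=1\ \text{ elsewhere},\qquad\theta=\delta^2\Lambda.$$

Let $r=\delta+\sqrt{\mu^+}$ on $[-\frac12,0)$, extended with period $\frac12$.

Outside the jump intervals and the two initial layers of length $O(\varepsilon)$, Lemmas 3.1(c) and 3.2 give $a+\theta\le-cr$. On each jump interval, $\int(\theta+r)\le C\varepsilon$. There $|v|\ge\eta\delta^2$, with equality at the right endpoint. Hence (3.4) yields

$$K(s,t)\le C\,\frac{\Lambda(t)}{\Lambda(s)}\exp\Big\{-\frac c\varepsilon\int_s^tr\Big\}\qquad\text{for all }s\le t.\tag{6.2}$$

We also have $\Lambda\ge\eta$, $r\ge\delta$, $|q|\le Cr\sqrt{a_0}/\delta$ and $\int_{I_j}\Lambda\le C\varepsilon/\delta^2\le C$. Inserting (6.2) into the definitions, and treating the jump intervals separately in the integral for $p$, we find

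$$\zeta\le\frac{C\Lambda^2}\delta,\qquad p\le\frac{C\sqrt{a_0}}\Lambda\Big(\frac1\delta+\frac h{\delta^2}\Big),\qquad h(s)=\sum_{j:\ s<\sup I_j}e^{-c\delta\operatorname{dist}(s,I_j)/\varepsilon}.\tag{6.3}$$

Here $\int h^2\le C\varepsilon/\delta$, $\int\Lambda\le C$ and $\int\Lambda h\le C\varepsilon/\delta^2$. Using $\varepsilon\sqrt{a_0}=\delta^3$, we conclude that

$$\Delta\ge c\delta^5,\qquad V\le C\varepsilon a_0\Big(\frac1{\delta^2}+\frac\varepsilon{\delta^5}\Big)\le C\delta,\qquad B\le C\sqrt{a_0}\Big(\frac1{\delta^2}+\frac\varepsilon{\delta^5}\Big)\le\frac C{\delta^2}.$$

Proposition 4.1 and Corollary 4.2 now give (2.8) and the upper bounds in (2.9).

For the lower bound on the variance, let $I'\subset I_1$ be the set of times at which $x_c-\delta\le\bar x\le x_c$. By (3.4), $v\le C\delta^2$ on $I'$, so $|I'|\ge c\varepsilon/\delta$. For $s\in I'$, split the integral $U_s$ at $t_2$. The first part is nonnegative. On $G$, it is at least

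$$c\,\frac{\sqrt{a_0}}{\delta^2}\int_s^{t_2}v\,dt=c\,\frac{\varepsilon\sqrt{a_0}}{\delta^2}(\bar x_s-\bar x_{t_2})\ge c\delta.$$

The second part has absolute value at most $K(s,t_2)\,\varepsilon p(t_2)$. This is at most $C\delta^2$, by (6.2), (6.3) and $h(t_2)\le e^{-c/\delta}$. Hence $\mathbb EU_s\ge c\delta$, and

$$\operatorname{Var}Z\ge c\,\frac{\sigma^2}\varepsilon\,\delta^2\,\frac\varepsilon\delta=c\sigma^2\delta.$$

Corollary 4.2 transfers this to $Y$.

### 6.3 The case IIb

Proposition 5.2 and (6.1) give (2.10) and (2.11) with $\mathcal A-\mathcal A_0$ in place of $Y$. Take $H=C\delta^2$, and let $\sigma\to0$ with $\varepsilon$ fixed. Both bounds tend to zero, while $\mathcal A\to\mathcal A(\varepsilon,0)$ in probability. Thus $|\mathcal A(\varepsilon,0)-\mathcal A_0|\le C\delta^2$, and (2.10) and (2.11) follow after adjusting the constants.

If $\sigma^2|\log\varepsilon|\le c\delta^3$ with $c$ small, these bounds give $\mathbb P\{|Y|\ge C\delta^2\}\le\varepsilon^4$. By (4.1), $\|Y\|_2\le C\delta^2+C\varepsilon\le C\delta^2$. This completes the proof of Theorem 2.2. $\square$

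### 6.4 The two corrections are necessary

Take $a_0=\gamma\varepsilon$ with $\gamma\ge2\gamma_1$ a large constant, and $\sigma=\delta^{5/2}\asymp\varepsilon^{5/4}$. Let $\mathbb P'$ be the law of the path when the amplitude is changed to $A'\in[\lambda_c,A]$. By Girsanov's theorem, the relative entropy of $\mathbb P'$ with respect to $\mathbb P$ is $(A-A')^2/(4\varepsilon\sigma^2)$. The entropy inequality says that $\mathbb P'(E)\log(1/\mathbb P(E))$ is at most this quantity plus $\log2$. Hence

$$\mathbb P'(E)\ge\tfrac12\quad\Longrightarrow\quad\mathbb P(E)\ge\tfrac14e^{-\gamma^2\varepsilon/(2\sigma^2)}.\tag{6.4}$$

First take $A'=\lambda_c+a_0/2$. By (2.6) and Lemma 6.1, with $\mathbb P'$-probability at least $\frac12$ we have $\tau^0<0$ and $A'|\cos2\pi\tau^0|\ge\lambda_c$. On this event, $|\lambda^0|\ge\lambda_cA/A'>\lambda_c+a_0/3$. But [3, (2.21)] bounds its $\mathbb P$-probability by $3e^{-c/(\sigma^2|\log\varepsilon|)}$, which contradicts (6.4).

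Next take $A'=\lambda_c$, for which the deterministic area tends to zero with $\varepsilon$ [3, Theorem 2.2]. By Theorem 2.1, $\mathbb P'\{\mathcal A\le1\}\ge\frac12$. On this event $Y\le-\delta$. But [3, (2.25)] with $H=\delta$ bounds its $\mathbb P$-probability by $\frac C\varepsilon e^{-c\varepsilon^{3/4}/\sigma^2}$, which again contradicts (6.4).
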